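\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\na}{\nabla}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\R}{\mathbb{R}}

\title[Almost K\"ahler metrics of negative Ricci curvature]{A
symplectic obstruction to negative Ricci curvature in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a closed symplectic 4-manifold $(M,\om)$ has a compatible metric
of non-positive Ricci curvature and constant scalar curvature, then
$c_1\cdot[\om]\leq 0$. Equality holds exactly for Ricci-flat K\"ahler
metrics and for structures modelled on ${\rm Sol}^3\times\R$. When the
scalar curvature is not constant, $c_1\cdot[\om]<0$ still follows if
the Ricci curvature is negative and pinched within a factor of $16$.
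These results limit the extent to which Lohkamp's theorem can hold in
almost K\"ahler geometry.

\vspace{0.1cm} \noindent 2020 {\it Mathematics Subject
Classification}: 53C15, 53C25, 53D35
\end{abstract}

\maketitle

\section{Introduction}

Lohkamp \cite{Lo} proved that every manifold of dimension at least
three carries a metric of negative Ricci curvature. We study the
symplectic counterpart of his theorem.

\vspace{0.1cm}
\noindent {\bf Problem.} Does every closed symplectic manifold
$(M,\om)$ of dimension at least four admit a compatible metric of
negative Ricci curvature? Can its scalar curvature be taken constant?
\vspace{0.1cm}

Here $g$ is {\it compatible} with $\om$ if $\om=g(J\cdot,\cdot)$ for an
orthogonal almost complex structure $J$, and $(g,J,\om)$ is then
called {\it almost K\"ahler}. We write $s$ for the scalar curvature,
$s^*=s+|\na\om|^2$ for the $*$-scalar curvature, and $c_1$ for the
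first Chern class. The function $(s+s^*)/2$ is the {\it Hermitian
scalar curvature}.

For the scalar curvature alone there is no obstruction. J.~Kim
\cite{Ki1,Ki2} adapted Lohkamp's method to construct compatible
metrics with $s<0$ on all symplectic manifolds of dimension at least
four; see also \cite{KS}. A K\"ahler surface with $s<0$ has
$c_1\cdot[\om]<0$, so this sign rule is lost when $J$ is not
integrable.

The rule is known to survive under conditions of Einstein type.
Extending a theorem of Sekigawa \cite{Se}, Dr\u{a}ghici showed that a
compatible Einstein metric is K\"ahler if $c_1\cdot[\om]^{m-1}\geq0$,
where $\dim M=2m$ (see \cite[Theorem 1A]{Dr}). In dimension four,
I.~Kim \cite{IK} reached the same conclusion when $s$ is constant and
$\delta W^+=0$. For $\Ric\leq0$, Kirchberg \cite{Kir} proved
integrability under the assumption that the Ricci and $*$-Ricci
tensors have equal length. The opposite sign, $\Ric\geq0$, is treated
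in \cite{NNP}.

We show that in dimension four the sign of the Ricci tensor, together
with control of the scalar curvature, is enough. The borderline case
contains one non-K\"ahler geometry, namely ${\rm Sol}^3\times\R$ with
\begin{equation}\label{sol}
g_0=e^{2t}dx^2+e^{-2t}dy^2+dt^2+dz^2,\qquad
\om_0=dx\wedge dy+dt\wedge dz .
\end{equation}

\begin{theo}\label{main}
Let $(M,\om)$ be a closed connected symplectic $4$-manifold and let
$g$ be a compatible metric with $\Ric\leq0$.
\begin{itemize}
\item[{\bf A.}] If $s$ is constant, then $c_1\cdot[\om]\leq0$.
Equality holds if and only if $(g,\om)$ is Ricci-flat K\"ahler, or is
locally isomorphic to a constant multiple of $(g_0,\om_0)$.
\item[{\bf B.}] If $-16\,b\,g\leq\Ric\leq-b\,g$ for some constant
$b>0$, then $c_1\cdot[\om]<0$.
\item[{\bf C.}] If $\Ric$ has rank at least two at some point, then
the Hermitian scalar curvature is negative somewhere. If it is also
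constant, then $c_1\cdot[\om]<0$.
\end{itemize}
\end{theo}

Part {\bf A} answers the second question of the Problem in the
negative: every closed symplectic 4-manifold with $c_1\cdot[\om]\geq0$
is a counterexample. The first question is {\it not} settled here in
full. For those manifolds, parts {\bf B} and {\bf C} exclude metrics
that are $16$-pinched or have constant Hermitian scalar curvature, but
metrics with arbitrary negative Ricci curvature are not excluded. The
constant $16$ is not optimal.

All three parts follow from one integral identity, Proposition
\ref{identity}. In Section 4 we give examples and show that part
{\bf A} is false in dimension ten.

\section{Preliminaries}

Let $(M^4,g,J,\om)$ be closed and almost K\"ahler. Integrals of
functions are taken with respect to $\om^2/2$, and $V$ is the total
volume. Vectors and covectors are identified by $g$. For an
orthonormal coframe we write $e^{ij}=e^i\wedge e^j$ and put
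$|e^{12}|=1$. For symmetric tensors, $|h|^2=\sum h_{ij}^2$. The
superscripts $\pm$ denote self-dual and anti-self-dual parts, so that
$\int\psi\wedge\psi=\int(|\psi^+|^2-|\psi^-|^2)$ for any 2-form
$\psi$. The material of this section is standard; see \cite{AD} and
\cite{AAD}, where the same method of frames is used.

A local orthonormal coframe with $e^2=Je^1$ and $e^4=Je^3$ determines
a frame of $\Lambda^+M$,
\begin{equation}\label{frame}
\om_1=\om=e^{12}+e^{34},\qquad \om_2=e^{13}+e^{42},\qquad
\om_3=e^{14}+e^{23}.
\end{equation}
Define 1-forms $\al_i$ by
$\na\om_i=\al_j\otimes\om_k-\al_k\otimes\om_j$, where $(i,j,k)$ runs
over the cyclic permutations of $(1,2,3)$. Let $\mathcal R$ be the
curvature operator, normalized to be the identity on the unit sphere,
and put $F_i=\mathcal R(\om_i)$. The structure equations are
\begin{equation}\label{structure}
d\om_i=\al_j\wedge\om_k-\al_k\wedge\om_j,\qquad
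F_i=d\al_i-\al_j\wedge\al_k .
\end{equation}

The usual block decomposition of $\mathcal R$ reads
\begin{equation}\label{blocks}
F_i^+=\sum_j A_{ij}\,\om_j,\qquad F_i^-=\tfrac12 D\om_i .
\end{equation}
Here $A$ is the symmetric matrix of $W^++s/12$, of trace $s/4$, and
$D$ is the derivation of the exterior algebra induced by the
trace-free Ricci tensor $\Ric_0$. If $r_1,\dots,r_4$ are the
eigenvalues of $\Ric_0$, then
\begin{equation}\label{asd}
\sum_i|F_i^-|^2=\tfrac12\sum_{l=2}^4(r_1+r_l)^2=\tfrac12|\Ric_0|^2 .
\end{equation}

By (\ref{structure}), the condition $d\om=0$ is equivalent to
$\al_3=-J\al_2$. We set
$$\al=\al_2,\qquad n=|\al|^2=\tfrac14|\na\om|^2 .$$
The Weitzenb\"ock formula for the harmonic form $\om$ gives
$2(F_1,\om)=s^*=s+4n$. Therefore
\begin{equation}\label{A11}
A_{11}=\frac s4+n,\qquad A_{22}+A_{33}=-n .
\end{equation}
We denote by $A^\circ$ the trace-free part of the matrix
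$(A_{ij})_{i,j\in\{2,3\}}$.

When $(\om_2,\om_3)$ is rotated through a variable angle, the pairs
$(\al_2,\al_3)$ and $(F_2,F_3)$ undergo the same rotation, while
$\al_1$ changes, up to sign, by the differential of the angle. Thus
\begin{equation}\label{P}
P=d\al_1=F_1-\al\wedge J\al
\end{equation}
is globally defined. It is the Hermitian Ricci form, and it represents
$2\pi c_1$. Write
$$u=(P,\om)=\frac s2+n=\frac{s+s^*}{4},\qquad P_0=P-\frac u2\,\om .$$
Since $(\al\wedge J\al)^+=\frac n2\om$, we have
\begin{equation}\label{Pplus}
|P^+|^2=\frac{u^2}{2}+2B,\qquad |P_0|^2=2B+|P^-|^2,\qquad
\text{where } B=A_{12}^2+A_{13}^2 .
\end{equation}
Integrating $P\wedge\om$ yields Blair's formula \cite{Bl},
\begin{equation}\label{blair}
\int_M u=2\pi\,c_1\cdot[\om].
\end{equation}

\section{Proof of Theorem 1}

The next identity is a rearrangement, special to dimension four, of
Sekigawa's integral formula \cite{Se}. Dr\u{a}ghici
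\cite[Section 3]{Dr} wrote that formula in terms of $|\Ric|^2$ and
$|P|^2$, and deduced lower bounds for $\int|\Ric|^2$ by dropping a
non-negative term quartic in $\na\om$. We need to keep this term, and
we include a short proof to fix the constants.

\begin{prop}\label{identity}
On every closed almost K\"ahler $4$-manifold,
\begin{equation}\label{key}
\int_M\big(5|\Ric|^2-s^2\big)=
\int_M\big[(5u-2s)^2+10|P_0|^2+20|A^\circ|^2\big].
\end{equation}
Consequently,
\begin{equation}\label{bound}
10\pi\,c_1\cdot[\om]\;\leq\;2\int_M s+
\Big(V\int_M\big(5|\Ric|^2-s^2\big)\Big)^{1/2},
\end{equation}
and equality forces $P_0=0$, $A^\circ=0$ and $5u-2s$ constant.
\end{prop}

\noindent {\it Proof:} The 3-form
$$\eta=\al_2\wedge F_2+\al_3\wedge F_3
=\al_2\wedge d\al_2+\al_3\wedge d\al_3
-2\,\al_1\wedge\al_2\wedge\al_3$$
does not depend on the frame. Expanding with (\ref{structure}), we
find
$$\sum_i F_i\wedge F_i=P\wedge P+d\eta .$$
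Stokes' theorem, together with (\ref{blocks}), (\ref{asd}) and
(\ref{Pplus}), gives
$$\int_M\Big(2|A|^2-\frac12|\Ric_0|^2\Big)
=\int_M\Big(\frac{u^2}{2}+2B-|P^-|^2\Big).$$
By (\ref{A11}),
$$2|A|^2-\frac{u^2}{2}
=2\Big(\frac s4+n\Big)^2+n^2+4B+2|A^\circ|^2
-2\Big(\frac s4+\frac n2\Big)^2
=\frac{5n^2+sn}{2}+4B+2|A^\circ|^2 .$$
Hence
$$\int_M|\Ric_0|^2=\int_M\big(5n^2+sn+2|P_0|^2+4|A^\circ|^2\big).$$
Multiply by $5$ and add $\int s^2/4$ to both sides. This is
(\ref{key}), because
$$5|\Ric_0|^2+\frac{s^2}{4}=5|\Ric|^2-s^2,\qquad
25n^2+5sn+\frac{s^2}{4}=(5u-2s)^2 .$$
Finally, (\ref{blair}) says that
$10\pi\,c_1\cdot[\om]=2\int s+\int(5u-2s)$. The Cauchy--Schwarz
inequality and (\ref{key}) now give (\ref{bound}) and the statement
about equality. \hfill$\square$

\vspace{0.2cm}

The equality case of part {\bf A} rests on the following local
result.

\begin{prop}\label{local}
Let $(g,J,\om)$ be an almost K\"ahler structure on a $4$-manifold,
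not necessarily compact. Suppose that $s=-2$, $P=0$, $A^\circ=0$, and
that $\Ric$ has rank one everywhere. Then $(g,\om)$ is locally
isomorphic to $(g_0,\om_0)$.
\end{prop}

\noindent {\it Proof:} We work on a small ball, where
$\Ric=-2\,\nu\otimes\nu$ for a smooth unit 1-form $\nu$. From $P=0$
we get $u=0$ and $B=0$. So $n=1$, and (\ref{A11}) with $A^\circ=0$
gives $A={\rm diag}(\frac12,-\frac12,-\frac12)$. Since
$\Ric_0=\frac12g-2\,\nu\otimes\nu$, we also have
$F_i^-=\frac12\om_i-\nu\wedge\iota_\nu\om_i$. Thus
\begin{equation}\label{Fi}
F_1=\om-\nu\wedge J\nu,\qquad F_2=-\nu\wedge\iota_\nu\om_2,\qquad
F_3=-\nu\wedge\iota_\nu\om_3 .
\end{equation}
By (\ref{P}), $F_1=\al\wedge J\al$. As $\iota_\nu F_1=0$, the form
$\nu$ is orthogonal to $\al$ and $J\al$.

Since $d\al_1=0$, we may rotate $(\om_2,\om_3)$ so that $\al_1=0$.
The group $SU(2)$ fixing $\om_1,\om_2,\om_3$ acts simply transitively
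on unit covectors, so we may choose the coframe in (\ref{frame}) with
$e^1=\al$. Then $\al_2=e^1$, $\al_3=-e^2$, and
$\nu=\cos\theta\,e^3+\sin\theta\,e^4$ for some function $\theta$. Put
$$\zeta=e^1+ie^2,\qquad \xi=e^3+ie^4,\qquad
\beta=e^{-i\theta}\nu=\tfrac12\big(e^{-2i\theta}\xi+\bar\xi\big),$$
so that $\om_2+i\om_3=\zeta\wedge\xi$ and
$\nu+iJ\nu=e^{-i\theta}\xi$. The structure equations give
$$de^1=F_2,\qquad de^2=-F_3,\qquad d\om_2=-e^2\wedge\om,\qquad
d\om_3=-e^1\wedge\om .$$
In view of (\ref{Fi}), these become
\begin{equation}\label{dzeta}
d\zeta=\beta\wedge\bar\zeta,\qquad
d(\zeta\wedge\xi)=-i\,\bar\zeta\wedge e^{34}.
\end{equation}

The first equation implies
$d\zeta\wedge\xi=-i\,\bar\zeta\wedge\nu\wedge J\nu
=-i\,\bar\zeta\wedge e^{34}$. The second therefore reduces to
$\zeta\wedge d\xi=0$, that is,
$$d\xi=\zeta\wedge(p\,\bar\zeta+q\,\xi+r\,\bar\xi)$$
for complex functions $p,q,r$. The first equation also implies
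$d(\zeta\wedge\bar\zeta)=0$. Since $\om$ is closed, we obtain
$$0=d(\xi\wedge\bar\xi)
=p\,\zeta\wedge\bar\zeta\wedge\bar\xi+q\,\zeta\wedge\xi\wedge\bar\xi
-\bar p\,\xi\wedge\bar\zeta\wedge\zeta
-\bar q\,\xi\wedge\bar\zeta\wedge\bar\xi ,$$
whence $p=q=0$. Next, $\beta\wedge\bar\beta=0$, so $d^2\zeta=0$ reads
$d\beta\wedge\bar\zeta=0$, or
$$\big(r\,\zeta\wedge\bar\xi-2i\,d\theta\wedge\xi\big)
\wedge\bar\zeta=0 .$$
Wedging with $\xi$ shows that $r=0$. It follows that $d\theta$ lies in
the span of $\xi$ and $\bar\zeta$. This span contains no non-zero real
form, so $d\theta=0$.

We have shown that $d\xi=0$ and that $\theta$ is constant. Hence
$\nu=dt$ and $J\nu=dz$ for some functions $t,z$. Define real 1-forms by
$f^1+if^2=e^{i\theta/2}\zeta$. By (\ref{dzeta}), $df^1=dt\wedge f^1$
and $df^2=-dt\wedge f^2$, so $f^1=e^tdx$ and $f^2=e^{-t}dy$ for some
functions $x,y$. The coframe $(f^1,f^2,dt,dz)$ is orthonormal and
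$\om=f^1\wedge f^2+dt\wedge dz$. This is (\ref{sol}).
\hfill$\square$

\vspace{0.2cm}

{\it Proof of Theorem 1, {\bf A.}} Since the eigenvalues of $\Ric$
are all non-positive,
\begin{equation}\label{semi}
|\Ric|^2\leq s^2,
\end{equation}
with equality exactly where $\Ric$ has rank at most one. For constant
$s\leq0$, inequality (\ref{bound}) therefore gives
$$10\pi\,c_1\cdot[\om]\leq 2sV+2|s|V=0 .$$

Suppose that $c_1\cdot[\om]=0$. If $s=0$, then $\Ric=0$, and
(\ref{blair}) gives $n=0$, so the structure is K\"ahler. If $s<0$, we
rescale $(g,\om)$ to have $s=-2$. Equality holds in (\ref{bound}), and
at every point in (\ref{semi}). Hence $\Ric$ has rank one,
$A^\circ=0$, $P_0=0$, and $u$ is constant. By (\ref{blair}) this
constant is zero. So $P=0$, and Proposition \ref{local} applies.

Conversely, a Ricci-flat K\"ahler metric has $u=0$. The curvature
operator of $g_0$ is diagonal with respect to the coordinate planes.
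The sectional curvature is $1$ on the $(x,y)$-plane, $-1$ on the
$(x,t)$- and $(y,t)$-planes, and $0$ on the others. Thus
$\Ric=-2\,dt^2$, $s=-2$ and $s^*=2(F_1,\om_0)=2$, so again $u=0$. In
both cases $c_1\cdot[\om]=0$ by (\ref{blair}). \hfill$\square$

\vspace{0.2cm}

{\it Proof of Theorem 1, {\bf B.}} Rescale so that $b=1$. The
eigenvalues $\mu_1,\dots,\mu_4$ of $-\Ric$ then lie in $[1,16]$. For
any constant $\kappa$,
$$10\kappa u=2\kappa(5u-2s)+4\kappa s
\leq(5u-2s)^2+\kappa^2+4\kappa s .$$
Take $\kappa=31/2$ and integrate. By (\ref{blair}) and (\ref{key}),
$$310\pi\,c_1\cdot[\om]\leq\int_M Q(\mu),\qquad
Q(\mu)=5\sum\mu_i^2-\Big(\sum\mu_i\Big)^2-62\sum\mu_i+\frac{961}{4}.$$
The quadratic part of $Q$ is positive definite, so the maximum of $Q$
on the cube $[1,16]^4$ is attained at a vertex. At a vertex with $k$
coordinates equal to $16$ we have $\sum\mu_i=4+15k$ and
$\sum\mu_i^2=4+255k$. Therefore
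$$Q=-\frac{15}{4}-225\,k(k-1)<0\qquad(k=0,1,\dots,4),$$
and $c_1\cdot[\om]<0$. \hfill$\square$

\vspace{0.2cm}

{\it Proof of Theorem 1, {\bf C.}} Inequality (\ref{semi}) is now
strict on a non-empty open set, so (\ref{key}) gives
$\int(5u-2s)^2<4\int s^2$. If $u\geq0$ everywhere, then
$5u-2s\geq-2s\geq0$, which contradicts this. So $u=(s+s^*)/4$ is
negative somewhere. The last assertion follows from (\ref{blair}).
\hfill$\square$

\vspace{0.2cm}

{\it Remark:} With no hypothesis other than $\Ric\leq0$,
inequalities (\ref{bound}) and (\ref{semi}) give
$$5\pi\,c_1\cdot[\om]\leq V^{1/2}\|s\|_{L^2}-\|s\|_{L^1}.$$
The right-hand side is positive whenever $s$ is not constant. This is
why the argument does not decide the first question of the Problem.

\section{Examples}

{\it Manifolds to which the obstruction applies.} The condition
$c_1\cdot[\om]\geq0$ holds for all K\"ahler forms on del Pezzo
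surfaces. It holds for product forms on $S^2\times\Sigma$, where
$\Sigma$ has any genus and the sphere has small enough area, and for
sufficiently small symplectic blow-ups of all these manifolds. It also
holds whenever $c_1$ is torsion, for instance for K\"ahler forms on
$T^4$ or on a K3 surface, and for the Kodaira--Thurston manifold.

Each of these manifolds has Riemannian metrics with $\Ric<0$, by
\cite{Lo}. By Theorem \ref{main}, such a metric cannot be compatible
with $\om$ if it has constant scalar curvature or is $16$-pinched, and
a compatible one cannot have constant Hermitian scalar curvature.

\vspace{0.2cm}

{\it Sharpness.} Equality in (\ref{bound}) holds for K\"ahler--Einstein
surfaces with $s\geq0$ and for the compact quotients of (\ref{sol}).
These quotients are well known; see \cite{FLSV}. To obtain one, choose
$\tau>0$ with $2\cosh\tau\in\mathbb Z$, and a lattice $L\subset\R^2$
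invariant under ${\rm diag}(e^{-\tau},e^{\tau})$. Divide $\R^4$ by the
group generated by the translations of $(x,y)$ by $L$, by
$z\mapsto z+1$, and by
$$(x,y,t,z)\mapsto(e^{-\tau}x,\,e^{\tau}y,\,t+\tau,\,z).$$
Thus both alternatives in part {\bf A} occur.

The classification in part {\bf A} fails if $\Ric\leq0$ is weakened to
$s<0$. The standard almost K\"ahler metric on the Kodaira--Thurston
manifold has $c_1=0$ and Ricci eigenvalues
$-\frac12,-\frac12,0,\frac12$ (see \cite[Section 6]{KS}).

\vspace{0.2cm}

{\it Higher dimensions.} Some restriction on the dimension is
necessary. The example below is a Kuga torus bundle over a Shimura
curve, with the complex structure of the fibres reversed. It is
modelled on the homogeneous four-dimensional example discussed in
\cite{AAD}. For aspherical symplectic manifolds with
$c_1\cdot[\om]^{m-1}>0$, see also \cite{Wu}.

\begin{prop}
There is a closed almost K\"ahler $10$-manifold with $\Ric\leq0$,
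constant scalar curvature and $c_1\cdot[\om]^4>0$.
\end{prop}

\noindent {\it Proof:} Let $\mathcal O$ be an order in an indefinite
quaternion division algebra over $\mathbb Q$, and let
$\Gamma\subset SL_2(\R)$ be a torsion-free subgroup of finite index in
its group of units of norm one. Then $\Sigma=\Gamma\backslash H^2$ is
a closed hyperbolic surface, and $\mathcal O$ is a lattice in
$M_2(\R)=\R^2\oplus\R^2$ invariant under left multiplication by
$\Gamma$.

Identify the hyperbolic plane $(H^2,g_H,\om_H)$, of curvature $-1$,
with the space of inner products $h$ of determinant one on $\R^2$. The
curve ${\rm diag}(e^t,e^{-t})$ then has unit speed. On
$H^2\times(\R^2)^4$ consider
$$g=g_H+G,\qquad G=h\oplus h\oplus h\oplus h,\qquad
\om=\om_H+\epsilon\sum_{k=1}^4dx_k\wedge dy_k,\qquad \epsilon=\pm1 .$$
This almost K\"ahler structure descends to the quotient $X$ by
$\Gamma\ltimes(\mathcal O\oplus\mathcal O)$, which is a $T^8$-bundle
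over $\Sigma$.

Since $\det G=1$, the Ricci tensor of $g$ has no mixed part, and its
vertical part is a multiple of the tension field of $G$. That tension
field vanishes, because $G$ is a totally geodesic map. The horizontal
part is
$$-g_H-\tfrac14\,{\rm tr}\big(G^{-1}dG\,G^{-1}dG\big)=-3\,g_H .$$
So $\Ric\leq0$ and $s=-6$.

As a complex bundle, $TX$ is the pull-back of
$T\Sigma\oplus E^{\oplus4}$, where $E$ is the flat plane bundle
defined by $\Gamma\subset SL_2(\R)$, oriented by
$\epsilon\,dx\wedge dy$. We have $E^{\otimes2}\cong(T\Sigma)^{\pm1}$,
and we choose $\epsilon$ so that $\deg E=-\chi(\Sigma)/2$. Then
$c_1(X)$ is the pull-back of a class of degree $-\chi(\Sigma)>0$.
Since the fibres are symplectic, $c_1\cdot[\om]^4>0$.
\hfill$\square$

\vspace{0.2cm}

Products with flat tori give such examples in every even dimension
above ten.

\end{document}
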